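\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\dj}{\dot\jmath}
\newcommand{\out}{f^{\rm out}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Null}{Null}

\title{Ghost effect by curvature in planar Couette flow:\\ arbitrary Mach number and non-laminar solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stationary hard-sphere Boltzmann equation between two rotating cylinders, when the Knudsen number $\e$ tends to zero and the curvature is of order $\e^2/\delta^2$, with $\delta$ the Mach number. We prove that every nondegenerate, axially periodic solution of the modified Couette system of Sone and Doi is a limit of non-negative isolated kinetic solutions. The Mach number may be arbitrarily large, and it is related to $\e$ only by the condition that the curvature vanishes. We also construct non-laminar kinetic solutions, whose limit differs at leading order from the planar Couette flow. They are obtained for all supercritical values of the curvature parameter when $\delta$ is small, and for all large values when $\delta$ is arbitrary.
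\end{abstract}

\section{Introduction}

A quantity that vanishes in the continuum limit of the Boltzmann equation may still leave a finite trace in the limiting equations. Sone called this a \emph{ghost effect} \cite{So}. In the example found by Sone and Doi \cite{SD}, the vanishing quantity is the curvature of the walls of a Couette flow. Their formal and numerical analysis predicts that the limiting planar flow bifurcates into flows with axial structure.

Arkeryd, Esposito, Marra and Nouri \cite{AEMN} constructed the one-dimensional laminar kinetic solution under the relation $\delta=\gamma\e^{2/3}$ between the Mach and Knudsen numbers, with $\gamma$ small. They left the two-dimensional case open. In one dimension the curvature term of the limiting system is absorbed by the pressure, so its influence on velocity and temperature can only be seen in two dimensions. In this paper we remove the restrictions on $\delta$ and treat the two-dimensional problem, including the bifurcation.

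We use the variables of \cite{AEMN}. The gas fills $\Omega=(-\pi,\pi)\times\R/(2\pi/m)\mathbb Z$, with radial variable $y$ and axial variable $z$. The tangential velocity is $v_x$, and $\hat v=(v_y,v_z)$, $\nabla=(\partial_y,\partial_z)$. Put $\mu=\e/\delta$ and fix $\lambda>0$, the constant called $C^{-2}$ in \cite{AEMN}. The equation is
\begin{equation}\label{BE}
\D F:=\hat v\cdot\nabla F+k(y)\N F=\frac1\e Q(F,F),\qquad
\N=v_x\Big(v_x\frac{\partial}{\partial v_y}-v_y\frac{\partial}{\partial v_x}\Big),
\end{equation}
where $Q$ is the symmetrized hard-sphere collision operator and
\[
k=\lambda\mu^2\sigma(y),\qquad \sigma(y)=\frac{2\pi}{2\pi+\lambda\mu^2(y+\pi)} .
\]
We only use that $\sigma$ is smooth in $(y,\mu^2)$ and equals $1$ at $\mu=0$. The curvature vanishes precisely when $\mu\to0$.

Let $M(\rho,T,u)$ be the Maxwellian with density $\rho$, temperature $T$ and velocity $u$. Given $p>0$, let $M_\pm=M(p,1,(\delta U_\pm,0,0))$. Diffuse reflection means that, for some functions $\alpha_\pm(z)$,
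\begin{equation}\label{BC}
F=\alpha_\pm M_\pm\ \text{ for }\mp v_y>0,\qquad \int v_yF\,dv=0\qquad\text{at }y=\pm\pi .
\end{equation}
The amount of gas is fixed through the mean pressure:
\begin{equation}\label{norm}
\frac1{|\Omega|}\int_\Omega\int v_y^2F\,dv\,dy\,dz=p .
\end{equation}
Solutions are understood along the characteristics of $\D$. We write $\|F\|_a=\operatorname{ess\,sup}e^{a|v|^2}|F|$. If $u_F$ and $T_F$ are the mean velocity and temperature of $F$, its rescaled fields are
\[
V[F]=\big(u_{F,x}/\delta,\ (T_F-1)/\delta,\ \hat u_F/\e\big).
\]

The limiting system for $V=(U,\tau,w)$, with $T=1+\delta\tau>0$ and $\rho=p/T$, is
\begin{equation}\label{G}
\begin{aligned}
&\dv(\rho w)=0,\qquad \rho w\cdot\nabla U=\dv(\eta\nabla U),\\
&\tfrac52\rho w\cdot\nabla\tau=\dv(\kappa\nabla\tau)+\delta\eta|\nabla U|^2,\\
&\rho w\cdot\nabla w+\nabla q-\lambda\rho U^2e_y=\dv\Big(\eta(\nabla w+\nabla w^{T})+\frac{\delta^2}p\big[\sigma_1\nabla\tau\otimes\nabla\tau+\sigma_2\nabla U\otimes\nabla U\big]\Big),\\
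&U=U_\pm,\quad\tau=0,\quad w=0\qquad\text{at }y=\pm\pi .
\end{aligned}
\end{equation}
Here $\eta=\eta_0\sqrt T$ and $\kappa=\kappa_0\sqrt T$ are the viscosity and heat conductivity, and $\sigma_i(T)$ are Burnett coefficients. The system is derived in Section 2. The term $\lambda\rho U^2e_y$ is the ghost of the curvature.

We work in one of three \emph{classes}: all periodic functions; those independent of $z$; those invariant under $(z,v_z,w_z)\mapsto(-z,-v_z,-w_z)$. A smooth solution of \eqref{G} is \emph{nondegenerate} in a class if the linearized problem has no smooth solution in that class other than $\dot V=0$, $\dot q=$ const.

\begin{theorem}\label{main}
Let $\delta_*\ge0$, and let $V_*$ be a smooth solution of \eqref{G} for $\delta=\delta_*$ which is nondegenerate in one of the classes. Let $V_\delta=(U,\tau,w)$ be its continuation to nearby $\delta$, and let $0<a<3/(10\max T_*)$. There are $\mu_0,c>0$ such that, whenever
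\begin{equation}\label{range}
|\delta-\delta_*|\le\mu_0,\qquad 0<\e\le\mu_0\delta,
\end{equation}
the problem \eqref{BE}--\eqref{norm} has a non-negative solution $F$ in that class with
\begin{equation}\label{est}
\|F-M(\rho,T,(\delta U,\e w))\|_a\le c\Big(\e\delta+\frac{\e^2}\delta\Big),\qquad
\|V[F]-V_\delta\|_{L^\infty}\le c\Big(\e+\frac{\e^2}{\delta^2}\Big).
\end{equation}
There is no other solution $F'$ in the class with $\|F'-F\|_a\le\e^6$.
\end{theorem}

For every $\delta$, system \eqref{G} has a unique solution independent of $z$, which we call \emph{laminar}. It has $w=0$ and is given by \eqref{lam}.

\begin{theorem}\label{laminar}
Let $\lambda,p,\delta_1>0$ and $U_\pm\in\R$ be arbitrary. There are $\mu_0,a,c>0$ such that, for all $0<\delta\le\delta_1$ and $0<\e\le\mu_0\delta$, problem \eqref{BE}--\eqref{norm} has a non-negative solution independent of $z$. It is isolated among such functions, and satisfies \eqref{est} with $V_\delta$ the laminar solution.
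\end{theorem}

\begin{remark}
For small $\delta_1$ one can take $a>1/4$, and then $\|\cdot\|_a$ dominates the norms used in \cite{AEMN}. For $p=1$, the laminar Maxwellian differs by $O(\delta^2)$ from the one with unit density and temperature and linear velocity profile. The choice $\delta=\gamma\e^{2/3}$ therefore recovers the rate $\e^{4/3}$ of \cite[Theorem 1.1]{AEMN}, pointwise and for every fixed $\gamma>0$. Theorem \ref{laminar} covers the whole range in which $\delta$ is bounded and the curvature vanishes.
\end{remark}

The last result shows that the ghost effect does occur. A family of kinetic solutions is called \emph{non-laminar} if every sequence in it with $\e/\delta\to0$ has a subsequence along which $\delta$ and $p$ converge and $V[F]$ converges uniformly to a solution of \eqref{G} for which $w\neq0$ and $(U,\tau)$ depends on $z$.

\begin{theorem}\label{vortex}
\begin{enumerate}
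\item[(i)] Let $U_->U_+\ge0$, $p=1$ and $\delta_*=0$. Let $\lambda_c\in(0,\infty)$ be the least $\lambda$ for which the laminar solution is degenerate for some period. For every $\lambda>\lambda_c$ there are $m,\mu_0>0$ and a non-laminar family of non-negative solutions of \eqref{BE}--\eqref{norm}, defined for all $(\e,\delta)$ satisfying \eqref{range}.
\item[(ii)] Let $-U_-\le U_+<U_-$ and let $\delta_*\ge0$ be arbitrary. There is $\lambda_0$ such that, for every $\lambda>\lambda_0$ and every open interval $I\ni1$, the same conclusion holds, with a mean pressure $p=p(\e,\delta)\in I$.
\end{enumerate}
\end{theorem}

In both parts $\delta$ may be kept fixed as $\e\to0$. We do not study the stability of these solutions, and we do not claim uniqueness in the large. In part (ii) we do not identify the critical value of $\lambda$.

Stationary flows in a slab at small, finite Mach number were constructed in \cite{ELM}. Kinetic bifurcations were obtained for the Taylor problem with fixed radii \cite{AN} and for the B\'enard problem \cite{AEMN2}, in regimes where the Mach number tends to zero. Cylindrical Couette flow at fixed Knudsen number and small shear, without axial dependence, is treated in \cite{DWW}. The closest multidimensional result we know is \cite{EGMW}, on the thermal ghost effect with walls at rest and a small, finite variation of temperature. For $\delta=0$, \eqref{G} reduces to the small-gap Taylor problem, on which see \cite{BGIY}.

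Several tools are borrowed. The centrifugal force is kept in the Milne problem, as in \cite{CEM,AEMN,Wu}. The passage from $L^2$ to $L^\infty$ follows \cite{Guo}. Macroscopic fields are estimated with test functions as in \cite{EGKM}, and a dual Stokes problem was used for a ghost effect in \cite{EGMW}. Positivity is obtained from the negative part of the solution, in the spirit of \cite{AN}. The degree computation for $\delta=0$ goes back to Velte \cite{Ve} and Yudovich \cite{Yu}.

The main difficulty is that $\hat u$ is smaller than $u_x$ by the factor $\mu$, and must be controlled on its own scale up to the walls. We do this by separating the even and odd parts in $\hat v$ and by using a dual Knudsen layer. Large temperature variations are handled with the weight $(M+\e^2e^{-a|v|^2})^{-1}$ in place of $M^{-1}$.

Section 2 constructs approximate solutions, using the Milne problem solved in Section 3. Section 4 estimates the remainder and proves Theorem \ref{main}. Section 5 proves Theorems \ref{laminar} and \ref{vortex}.

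\section{Expansions}

To reach degenerate solutions, we allow a finite-dimensional force. Let $g_1,\dots,g_n$, $n\ge0$, be linearly independent smooth vector fields in the chosen class, and put $g_\theta=\sum\theta_ig_i$. Let $\mathfrak e(v)\ge0$ be smooth, radial and compactly supported, with $\int v_y^2\mathfrak e\,dv=1$. We study
\begin{equation}\label{BEf}
\D F=\e^{-1}Q(F,F)+\e^2g_\theta\cdot\hat v\,\mathfrak e .
\end{equation}
The \emph{forced limiting system}, with unknown $(V,q,\theta)$, is \eqref{G} with $g_\theta$ added to the right side of the momentum equation, together with the constraints $\int_\Omega g_i\cdot\rho w=\xi_i$. In Sections 2 and 4 we assume:
\begin{itemize}
\item[(H)] For $\delta=\delta_*$ and $(\xi,p)$ in a compact set $\Xi\subset\R^n\times(0,\infty)$, we are given a continuous family of smooth solutions of the forced limiting system. For each of them, the linearized problem has only the solution $\dot V=0$, $\dot\theta=0$, $\dot q=$ const in the class.
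\end{itemize}
We assume \eqref{range} with $\mu_0$ small, so that $\e$ is small too, and take $a$ as in Theorem \ref{main} for the whole family. Constants $c,c_0>0$ are uniform in $\e,\delta,\xi,p$. All constructions preserve the class and are continuous in $(\xi,p)$.

\subsection{The collision operator}
Put $\vv=(1+|v|^2)^{1/2}$ and $|F|_b=\sup_ve^{b|v|^2}|F|$. The \emph{moments} of $F$ are its integrals against $1,v,|v|^2$. For $M=M(\rho,T,u)$ with parameters in a compact set, let $L=2Q(M,\cdot)=-\nu+K$. Let $PF$ be the element of $\Null L=\operatorname{span}\{M,vM,|v|^2M\}$ with the same moments as $F$, and let $F^\perp=P^\perp F=F-PF$. We use the following standard facts \cite{Gr,Guo}.
\begin{itemize}
\item[L1)] $c_0\vv\le\nu\le c\vv$. The operator $L$ is symmetric in $L^2(M^{-1}dv)$, and $-\int FLF\,M^{-1}\ge c_0\int\nu(F^\perp)^2M^{-1}$.
\item[L2)] For $0<b<1/(2T)$, the kernels $K(v,v')\sqrt{M(v')/M(v)}$ and $K(v,v')e^{b(|v|^2-|v'|^2)}$ are bounded in modulus by
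\[
\mathsf k(v,v')=c\,s_1^{-1}e^{-c_0(s_1^2+s_2^2)},\qquad s_1=|v-v'|,\quad s_2=\frac{|v-u|^2-|v'-u|^2}{|v-v'|},
\]
and $\int\mathsf k\,dv'\le c/\vv$. The same holds for the gain part of $K$.
\item[L3)] $|\vv^{l-1}Q(F,G)|_b\le c|\vv^lF|_b|\vv^lG|_b$ for $b>0$, $l\ge0$, and likewise for the gain term $Q^+$.
\item[L4)] For $1/(4T)<b<1/(2T)$, $L$ is invertible on functions with zero moments, and $|\vv^{l+1}L^{-1}G|_b\le c|\vv^lG|_b$.
\end{itemize}
The full range of $b$ in L2) follows from Grad's bound $c(s_1+s_1^{-1})e^{-(s_1^2+s_2^2)/8T}$ for the first kernel. Indeed, the second kernel is the first times $\exp[(b-\frac1{4T})s_1s_2+2bu\cdot(v-v')]$, and $|b-\frac1{4T}|<\frac1{4T}$. By L3), $L^{-1}$ depends smoothly on the parameters of $M$. Since $Q$ commutes with translations in $v$, L4) extends to derivatives in $v$.

\subsection{The bulk expansion}
Let $r(y)=\exp\int_{-\pi}^yk$. The flow of $\D$ preserves $|v|$ and the measure $r\,dy\,dz\,dv$, and
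\begin{equation}\label{mom}
\int\phi\,\D F\,dv=r^{-1}\dv\Big(r\int\hat v\phi F\,dv\Big)-\int F\,\D\phi\,dv .
\end{equation}
Unless otherwise stated, \emph{even} and \emph{odd} refer to $\hat v\mapsto-\hat v$. The operator $\D$ exchanges the two parities.

Let $M=M(p/T,T,(\delta U,0,0))$ and $\bar v=v-(\delta U,0,0)$. The variation of $M$ with respect to $(U,\tau)$ is $\delta M'$, where
\[
M'=M'[\dot U,\dot\tau]=\Big(\frac{\bar v_x}T\dot U+\frac{|\bar v|^2-5T}{2T^2}\dot\tau\Big)M .
\]
The bulk term is $F(X)=M+\e F_o+\e^2F_e$, with $X=(U,\tau,j,q,G_o,G_e,\theta)$ and
\[
F_o=\frac{j\cdot\hat v}pM+\delta G_o,\qquad F_e=\frac qpM+G_e .
\]
Here $j=\rho w$, $G_o$ is odd, $G_e$ is even, and $G_o,G_e$ have zero moments. By \eqref{mom}, $\int\hat v\,\D M=-\e^2\lambda\sigma\rho U^2e_y$. Separating parities and moments, \eqref{BEf} for $F(X)$ is equivalent to
\begin{align}
&LG_o=\delta^{-1}P^\perp\D M+\big\{\e\mu\big[P^\perp(\D F_e-g_\theta\cdot\hat v\,\mathfrak e)-2Q(F_o,F_e)\big]\big\},\label{Ha}\\
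&LG_e=P^\perp\D F_o-Q(F_o,F_o)-\big\{\e^2Q(F_e,F_e)\big\},\label{Hb}\\
&\begin{aligned}&\dv(rj)=0,\qquad\dv\Big[r^2\Big(jU+\int\hat vv_xG_o\Big)\Big]=0,\\
&\dv\Big[r\Big(j(5\tau+\delta U^2)+\int\hat v|v|^2G_o\Big)\Big]=0,\end{aligned}\label{Hc}\\
&\nabla q+\int\hat v\,\D G_e=\lambda\sigma\rho U^2e_y+g_\theta+\big\{\e^2\lambda\sigma\rho U^2qe_y/p\big\}.\label{Hd}
\end{align}
The term $\delta^{-1}\D M$ is smooth in $\delta$ up to $\delta=0$. The \emph{reduced system} is obtained by dropping the terms in braces and imposing the boundary conditions and constraints of the forced limiting system. It is smooth in the parameters $\delta$ and $\mu^2$.

\subsection{The hydrodynamical equations}

\begin{lemma}\label{fluid}
For $\mu=0$ the reduced system is equivalent to the forced limiting system, after a change of $q$. For any fixed $s$ and small $\mu_0$, it has a solution $X^0$ whose fields $(V,\theta)$ differ by $O(\mu^2)$ in $C^s$ from the continuation $(V_\delta,\theta_\delta)$ of the family in {\rm(H)}.

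If an unknown constant $\theta_0$ is put on the right side of the first equation in \eqref{Hc}, then the linearization at $X^0$ is uniquely solvable, modulo constants in $q$, for arbitrary sources and boundary values. The estimates are uniform and lose a fixed number of derivatives.
\end{lemma}

\begin{proof}
Let $\mu=0$. Then $\D M=\hat v\cdot\nabla M$ has zero moments, and \eqref{Ha} gives
\[
\int\hat vv_xG_o=-\eta\nabla U,\qquad\int\hat v|v|^2G_o=-2\kappa\nabla\tau-2\delta\eta U\nabla U,
\]
with the usual coefficients $\eta,\kappa$. So \eqref{Hc} gives the first three equations of \eqref{G}.

Next, $F_o=F_w+\delta G_o$ with $F_w=-w\cdot\nabla_vM$. Differentiating $Q(M,M)=0$ and $\delta LG_o=\hat v\cdot\nabla M$ in $v$, we get
\begin{gather*}
-2Q(F_w,F_w)=L\big((w\cdot\nabla_v)^2M\big),\\
\hat v\cdot\nabla F_w-2\delta Q(F_w,G_o)=T^{-1}M\,\hat v\otimes\hat v:\nabla w+w\cdot\nabla M-\delta L(w\cdot\nabla_vG_o).
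\end{gather*}
The function $w\cdot\nabla M$ lies in $\Null L$, and $w\cdot\nabla_vG_o$ has zero integral against all quadratic polynomials. Hence, modulo multiples of the identity,
\begin{gather*}
\int\hat v\otimes\hat v\,G_e=\rho w\otimes w-\eta(\nabla w+\nabla w^T)+\delta\Sigma,\\
\Sigma=\int\hat v\otimes\hat v\,L^{-1}\big[P^\perp\hat v\cdot\nabla G_o-\delta Q(G_o,G_o)\big].
\end{gather*}
By invariance under $O(2)$ in $\hat v$ and under $\bar v_x\mapsto-\bar v_x$, again modulo the identity,
\[
p\Sigma=a_1(T)\nabla^2\tau+\delta a_2(T)\nabla\tau\otimes\nabla\tau+\delta a_3(T)\nabla U\otimes\nabla U .
\]
Now $a_1\nabla^2\tau+\delta a_1'\nabla\tau\otimes\nabla\tau$ is a Hessian, so its divergence is a gradient. Absorbing all gradients in $q$ gives \eqref{G}, with $\sigma_1=a_1'-a_2$ and $\sigma_2=-a_3$.

For any $\mu$, eliminate $G_o$ and $G_e$, and take $(U,\tau)\in H^{s+1}$, $j\in H^s$, $q\in H^{s-1}/\R$. The equations define a smooth map into $H^{s-1}$ for \eqref{Hc} and $H^{s-2}$ for \eqref{Hd}. At $\mu=0$, after taking linear combinations of the equations \eqref{Hc}, its derivative is triangular modulo compact operators. The diagonal consists of two Dirichlet problems and a Stokes problem with variable coefficients. The constant $\theta_0$ removes the compatibility condition of the latter. The derivative is thus Fredholm of index zero.

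For zero boundary values of $j$, integration gives $\theta_0=0$. So the derivative is injective by (H) and elliptic regularity. The implicit function theorem completes the proof.
\end{proof}

\subsection{The boundary layer expansion}
Let $d_\pm=\pi\mp y$. Let $\chi(d)$ be a fixed cutoff, equal to $1$ near $d=0$, such that $|T^0-1|\le1/20$ on the support of $\chi(d_\pm)$. We look for
\[
F_a=F(X)+\e\sum_\pm\chi(d_\pm)B^\pm(d_\pm/\e,z,v).
\]
We describe $B=B^-$; the other wall is treated in the same way after reflecting $v_y$. Let $Y=d_-/\e$ and $L_-=2Q(M_-,\cdot)$. Let $\gamma(Y)$ have compact support, be equal to $\e k$ on the support of $\chi(\e Y)$, and satisfy $\|\gamma\|_{C^1}\le c\e$. The layer equations are
\begin{gather}
(v_y\partial_Y+\gamma\N-L_-)B=-\e v_z\partial_zB+2Q\big(\chi(F(X)-M_-),B\big)+\e Q(B,B),\label{He}\\
\e^{-1}\big(F(X)-\alpha_-M_-\big)+B=0\ \text{ for }v_y>0,\qquad j_y+\int v_yB=0\qquad\text{at }Y=0.\label{Hf}
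\end{gather}

In the rest of this section, the symbol $O(\cdot)$ has the following meaning.
\begin{itemize}
\item For functions of $(y,z)$, it includes derivatives up to any prescribed order.
\item For bulk terms, it includes derivatives in $(y,z,v)$ up to any prescribed order, and the factor $\vv^{-l}e^{-2|v|^2/(5T^0)}$ for any prescribed $l$.
\item For layer and boundary terms, it includes derivatives in $z$ only, and the factor $e^{-\beta Y-|v|^2/3}$ for some $\beta>0$. An extra factor $\vv$ is allowed in the defect of \eqref{He}.
\end{itemize}
Only finitely many steps are made, so losses of derivatives and decreases of $\beta$ are harmless.

\begin{theorem}\label{approx}
There are $X$, $B^\pm$ and $\alpha_\pm$ such that $F_a$ satisfies \eqref{norm}, satisfies \eqref{BC} up to $c\e^{12}e^{-a|v|^2}$, and satisfies \eqref{BEf} up to $c\e^{12}\vv e^{-a|v|^2}$. The defects in \eqref{Ha}--\eqref{Hd} are $O(\e^{12})$. Moreover:
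\begin{itemize}
\item $X-X^0=O(\e)$, apart from a bounded additive constant in $q$;
\item $B^\pm=O(\delta)$ and $\int\hat vB^\pm dv=O(\e)$;
\item $F_1:=\e^{-1}(F_a-M)$ satisfies $|F_1|\le ce^{-3|v|^2/(10T)}$.
\end{itemize}
\end{theorem}

\begin{proof}
We keep the constant $\theta_0$ of Lemma \ref{fluid} as an unknown. Write an element of $\Null L_-$ as
\[
Z=Z_0M_-+M'[Z_U,Z_\tau]+Z_j\cdot\hat vM_-/p,
\]
with $M'$ evaluated at $M_-$. Suppose that $X$ is within $O(\e)$ of $X^0$ and that $Z=O(\e^l)$. Change the wall values of $(U,\tau,j)$ by $(\mu Z_U,\mu Z_\tau,Z_j)$, and change $\alpha_-$ by $-\e Z_0$. Since $\delta\mu=\e$, the term $\e^{-1}(F(X)-\alpha_-M_-)$ changes by $Z+O(\e^{l+1})$, apart from any change in $\delta G_o$ and $\e F_e$. We call this \emph{inserting} $Z$.

\emph{First approximation.} Start from $X^0$, $B=0$, $\alpha_\pm=1$. At the wall $\partial_zU=\partial_z\tau=0$, so $G_o$ is even in $v_z$. Solve the Milne problem \eqref{Milne} with $S=0$, $j_0=0$ and $h=-\delta G_o$. By Theorem \ref{milne}, $B$ and $Z$ are $O(\delta)$, $\int\hat vB=0$ and $Z_j=0$. Insert $Z$, extending the wall values by means of $\chi$. This changes $(U,\tau)$ by $O(\mu\delta)=O(\e)$. Since $\chi(F(X)-M_-)=O(\e(1+Y))$, all defects in \eqref{Ha}--\eqref{Hf} are now $O(\e)$. A bounded constant added to $q$ gives \eqref{norm} and preserves this.

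\emph{Induction.} Suppose that all defects are $O(\e^l)$, $l\ge1$, and that the unknowns are within $O(\e)$ of the first approximation. We make five corrections, each of size $O(\e^l)$.
\begin{enumerate}
\item Subtract from $G_o$ the image under $L^{-1}$ of the defect of \eqref{Ha}. That defect becomes $O(\e^{l+1})$, and the others remain $O(\e^l)$.
\item Solve \eqref{Milne}, with $S,h,j_0$ the negatives of the defects of \eqref{He}, \eqref{Hf}. Add the solution to $B$, and let $Z$ be the accompanying element of $\Null L_-$.
\item Solve the linearized reduced system, with the negatives of the defects of \eqref{Hb}--\eqref{Hd} as sources and with the wall values that insert $Z$. Add the solution $\dot X$ to $X$.

The bulk defects become $O(\e^{l+1})$. So does the defect of \eqref{He}, because $F(X)$ changes by $O(\e^{l+1}(1+Y))$ in the layer. In \eqref{Hf} there remains $\delta\dot G_o+O(\e^{l+1})$. At the wall, $\delta\dot U$, $\delta\dot\tau$ and their $z$-derivatives are $O(\e^{l+1})$, and the coefficients of $\partial_y\dot U$ and $\partial_y\dot\tau$ in $\dot G_o$ are even in $v_z$. Hence $\delta\dot G_o=-h+O(\e^{l+1})$, where $h=O(\delta\e^l)$ is even in $v_z$.
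\item Solve \eqref{Milne} with this $h$ and with $S=0$, $j_0=0$. Add the solution to $B$ and insert the new $Z$. Since $Z_j=0$, this changes $X$ by $O(\mu\delta\e^l)=O(\e^{l+1})$. All defects are now $O(\e^{l+1})$.
\item Add a constant $O(\e^l)$ to $q$ to restore \eqref{norm}. The defects change by $O(\e^{l+1})$.
\end{enumerate}

We stop at $l=12$. The errors due to $\chi$ are exponentially small. The residual of \eqref{BEf} is therefore $O(\e^{12})$, except for an element of $\Null L$ proportional to $\e\theta_0$, with mass $\e\theta_0/r$. Integrating the equation with respect to $r\,dy\,dz\,dv$ and using \eqref{Hf} shows that $\theta_0=O(\e^{12})$. The bound on $F_1$ follows from the choice of $\chi$.
\end{proof}

\section{Milne problem}

In this section $M=M(p,1,(u,0,0))$, with $(p,u)$ in a compact set. We seek $B(Y,v)$, decaying as $Y\to\infty$, and $Z\in\Null L$ such that
\begin{equation}\label{Milne}
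\begin{gathered}
v_y\partial_YB+\gamma(Y)\N B=LB+S,\qquad Y>0,\\
B(0,v)+Z=h\ \text{ for }v_y>0,\qquad\int v_y\big(B(0,v)+Z\big)dv=j_0 .
\end{gathered}
\end{equation}

We rely on the classical theory for $\gamma=0$ \cite{BCN,GP,CEM}, in the following form. Let $|F|_*=\sup_v\vv^4M^{-1/2}|F|$. Suppose that $S$ has zero moments and that $|h|_*$ and $\sup_Ye^{\beta Y}|S|_*$ are finite for some $\beta>0$. Then $v_y\partial_Yf=Lf+S$ has a unique bounded solution with incoming data $h$ and zero mass flux. It tends to some $f_\infty\in\Null L$, and
\[
\sup_Y|f|_*\le c_\beta\big(|h|_*+\sup_Ye^{\beta Y}|S|_*\big).
\]
If $S=0$, then $|f(Y)-f_\infty|_*\le ce^{-\beta_0Y}|h|_*$ for a fixed $\beta_0>0$. We may assume that $\beta_0|v|\le\frac12\min_{|v'|=|v|}\nu(v')$.

\begin{theorem}\label{milne}
Let $1/4<b<1/2$, $0<\beta<\beta_0$ and $[B]=\sup_Ye^{\beta Y}|B(Y)|_b$. If $\gamma$ has compact support and $\|\gamma\|_{C^1}$ is small enough, then \eqref{Milne} has a unique solution with $[B]<\infty$, and
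\[
[B]+|Z|_b\le c\big([\vv^{-1}S]+|h|_b+|j_0|\big).
\]
If $S=0$, $j_0=0$ and $h$ is even in $v_z$, then $\int\hat vB\,dv=\int\hat vZ\,dv=0$.
\end{theorem}

\begin{proof}
Let $\mathcal T_\gamma\Phi+\mathcal J_\gamma h$ be the solution of $(v_y\partial_Y+\gamma\N+\nu)B=\Phi$ with incoming data $h$. Since $|v|$ is constant on characteristics, $[\mathcal T_\gamma\Phi]+[\mathcal J_\gamma h]\le c[\vv^{-1}\Phi]+c|h|_b$.

\emph{The case $\gamma=0$.} Let $\phi_i$ run through $1,v,|v|^2$, and choose $E_i\in C_c^\infty(\R^3)$ with $\int v_y\phi_lE_i=\delta_{il}$. Subtracting $-\sum_iE_i\int_Y^\infty\!\int\phi_iS$ from $B$, we may assume that $S$ has zero moments. Subtracting a multiple of $v_yM$ from $Z$ and $h$, we may assume that $j_0=0$. A decaying $B$ then has zero mass flux, so necessarily $B=f-f_\infty$ and $Z=f_\infty$.

Apply the classical result on $[Y,\infty)$, treating separately the incoming data $B(Y)$ and the source. This gives
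\[
|B(Y+Y_0)|_*\le ce^{-\beta_0Y_0}|B(Y)|_*+ce^{-\beta Y}[\vv^{-1}S].
\]
Choose $Y_0$ with $ce^{-\beta_0Y_0}\le\frac12e^{-\beta Y_0}$ and iterate. We obtain the desired bound for $e^{\beta Y}|B|_*$. To pass to $|\cdot|_b$, write
\[
B=\mathcal T_0(1_{|v|>R}KB)+\mathcal T_0(1_{|v|\le R}KB+S)+\mathcal J_0(h-Z).
\]
For large $R$, the first operator is a contraction in both norms by L2), and the other terms are already controlled.

\emph{Perturbation.} With $\Phi=KB$, problem \eqref{Milne} amounts to inverting
\[
(\Phi,Z)\mapsto\Big(\Phi-K\mathcal T_\gamma\Phi+K\mathcal J_\gamma Z,\ \int v_y\big((\mathcal T_\gamma\Phi-\mathcal J_\gamma Z)(0)+Z\big)dv\Big)
\]
in the norm $[\cdot]$. For $\gamma=0$ this map is an isomorphism, by the first part. It suffices to show that it converges in operator norm as $\|\gamma\|_{C^1}\to0$.

By L2), up to an arbitrarily small error, uniform in $\gamma$, we may replace the kernel of $K$ by a continuous compactly supported one. We may also restrict the characteristics issued from $(Y,v')$ to $|v'|\le R$, $|v_y'|\ge1/R$ and backward times $t\le R$. On this set the map from $(t,v')$ to the endpoint of the characteristic converges in $C^1$, uniformly in $Y$, to $(t,v')\mapsto(Y-tv_y',v')$. The limit is a diffeomorphism with Jacobian $|v_y'|$. After this change of variables, $K\mathcal T_\gamma$ and the flux of $\mathcal T_\gamma$ are integral operators whose kernels converge in $L^1$, uniformly in the exterior variables. The terms with $\mathcal J_\gamma Z$ converge because $Z$ is smooth.

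Finally, if $S=0$, then $J=\int v_yB$ satisfies $J'+\gamma J=0$ and decays, so $J=0$. The last assertion follows from this and from uniqueness.
\end{proof}

\section{The remainder}

\subsection{Equation for the remainder}
From now on $M$, $L$ and $P$ refer to the Maxwellian in Theorem \ref{approx}. At the walls, $M$ differs from $M_\pm$ by $O(\e)$. The linear problem for $(f,\dot\theta,\dot\theta_0)$ is
\begin{equation}\label{lin}
\begin{gathered}
\D f=\e^{-1}Lf+2Q(F_1,f)+\e^2g_{\dot\theta}\cdot\hat v\,\mathfrak e+\dot\theta_0\mathfrak e+S,\\
f\text{ satisfies \eqref{BC}},\qquad\iint v_y^2f=0,\qquad\iint g_i\cdot\hat vf=0\quad(1\le i\le n).
\end{gathered}
\end{equation}

\begin{theorem}\label{linear}
For $\mu_0$ small and $S$ in the class, \eqref{lin} has a unique solution in the class, and
\[
\|f\|_a+|\dot\theta|\le c\e^{-4}\|\vv^{-1}S\|_a .
\]
\end{theorem}

Integration of \eqref{lin} gives $\dot\theta_0\iint r\mathfrak e=-\iint rS$. In a priori estimates we can therefore absorb $\dot\theta_0\mathfrak e$ into $S$.

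The $L^2$ estimates use the weight
\[
W=\big(M+\e^2e^{-a|v|^2}\big)^{-1},\qquad(f,g)=\int fgW\,dv,\qquad|f|_W^2=(f,f),\qquad|f|_\nu^2=(\nu f,f).
\]
We write $\|\cdot\|_W$ and $\|\cdot\|_\nu$ for the corresponding $L^2(\Omega)$ norms, and $\|\cdot\|$ for the ordinary $L^2$ norm. Note that $W\ge c_0e^{a|v|^2}$ and $\|S\|_W\le c\e^{-1}\|\vv^{-1}S\|_a$.

\begin{lemma}\label{weight}
Let $|G|\le e^{-3|v|^2/(10T)}$. For small $\e$,
\begin{gather}
|(Q(G,f),g)|\le c|f|_\nu|g|_\nu,\qquad|(Q(G,f),Pg)|\le c\e|f|_\nu|Pg|_W,\label{W1}\\
-(Lf^\perp,f^\perp)\ge c_0|f^\perp|_\nu^2.\label{W2}
\end{gather}
The function $\D W$ is odd, and $|\D W|\le c\delta W\min(\vv^3,|\log\e|^{3/2})$.
\end{lemma}

\begin{proof}
For any two velocities,
\begin{equation}\label{ratio}
\frac{W(v)}{W(v')}\le\max\Big(\frac{M(v')}{M(v)},\ e^{a(|v|^2-|v'|^2)}\Big).
\end{equation}
For a collision $(v,v_*)\mapsto(v',v_*')$, conservation of momentum and energy then gives
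\[
G(v_*')^2W(v)\le cW(v')e^{-c_0(|v_*|^2+|v_*'|^2)}.
\]
The Cauchy--Schwarz inequality and the pre-post-collisional change of variables bound the gain term in the first inequality of \eqref{W1}. The loss term is immediate.

Write $Pg=\phi M$. Since $Q$ has zero moments and $MW=1-\e^2e^{-a|v|^2}W$, we can replace $Pg$ by $-\e^2\phi e^{-a|v|^2}$. The norm $|\cdot|_\nu$ of this function is at most $c\e|Pg|_W$. This proves the second inequality.

By \eqref{ratio} and L2), the kernel $K(v,v')\sqrt{W(v)/W(v')}$ is dominated by $\mathsf k$. The square root converges locally uniformly to $\sqrt{M(v')/M(v)}$ as $\e\to0$. By Schur's test and $\int\mathsf k\,dv'\le c/\vv$, the operators converge in norm on $L^2(dv)$. Also, for a collision invariant $\phi$,
\[
\int f^\perp\sqrt W\,\phi\sqrt M=\int f^\perp\sqrt W\,\phi\,(\sqrt M-W^{-1/2})=O(\e)|f^\perp|_W .
\]
So \eqref{W2} follows from L1) applied to $f^\perp\sqrt{WM}$.

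Finally, $\D W=-W^2M\,\D\log M$, with $|\D\log M|\le c\delta\vv^3$ and $MW\le\min(1,\e^{-2}Me^{a|v|^2})$.
\end{proof}

We often use \eqref{W1} with $g=\psi/W$. If $|\psi|\le ce^{a|v|^2/4}$, it gives $|\int\psi Q(G,f)|\le c|f|_\nu$.

\subsection{Estimates for the remainder}
At the walls write $f=\alpha M_\pm+\out$, where $\out$ is supported on outgoing velocities and has zero flux. Let $|\out|^2=\int_{\partial\Omega}\int|v_y|(\out)^2W$. Put
\[
E^2=\e^{-2}\|f^\perp\|_\nu^2+\e^{-1}|\out|^2,\qquad
Pf=\dot pM+\delta M'[\dot U,\dot\tau]+\e\,\frac{\dj\cdot\hat v}pM .
\]

\begin{lemma}\label{L2}
For $\mu_0$ small, every solution of \eqref{lin} in the class, with $\|f\|_a<\infty$, satisfies
\[
\delta^{-1}\big(E+\|Pf\|_W\big)+\|\dj\|+|\dot\theta|\le c\e^{-2}\|S\|_W .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\mu\to0$, $\delta\to\delta_*$ and $(\xi,p)$ convergent, along which the left side equals $1$ and $\|S\|_W=o(\e^2)$. In particular $\|f\|_\nu\le c\delta$, $\|f^\perp\|_\nu\le\e\delta$ and $|\out|\le\sqrt\e\,\delta$, and the odd part of $f$ has norm at most $c\e$. We show that the left side tends to zero along a subsequence. We denote the outer normal by $\mathbf n$.

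\medskip\noindent\textbf{Step 1. Energy estimate.}
Multiply \eqref{lin} by $ry\,v_y\vv^{-2}fW$ and integrate. By Lemma \ref{weight},
\[
\int_{\partial\Omega}\int v_y^2\vv^{-2}f^2W\le c\delta^2,
\]
so $\|\alpha\|_{L^2(\partial\Omega)}\le c\delta$.

Now multiply by $rfW$. Since $W$ is even in $v_y$ and $\out$ has zero flux,
\[
\int\hat v\cdot\mathbf n\,f^2W\,dv=\int|v_y|(\out)^2W\,dv+2\alpha\int|v_y|\out(M_\pm W-1)\,dv .
\]
The last term contributes at most $c\e\|\alpha\|\,|\out|=o(\e\delta^2)$. Since $\D W$ is odd, only the product of the odd and even parts of $Pf$ contributes to $\int(Pf)^2\D W$. Therefore
\[
\Big|\iint rf^2\D W\Big|\le c\e\delta\|\dj\|\,\|Pf\|_W+c\|f^\perp\|_\nu\|Pf\|_W+c|\log\e|^{3/2}\|f^\perp\|_\nu^2 .
\]
The collision terms are estimated by \eqref{W1} and \eqref{W2}. The force and the source contribute $O(\e^2\delta)=o(\e\delta^2)$. Dividing by $\e$, we obtain
\begin{equation}\label{energy}
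E^2\le c\delta\|Pf\|_W+o(\delta^2).
\end{equation}

\noindent\textbf{Step 2. Tangential velocity, temperature and pressure.}
Use \eqref{mom} with $\phi=v_i\bar v_x$, $i=y,z$. It gives $\dv(r\int\hat v\phi f)=O(\delta)$ in $L^2(\Omega)$, where
\[
\int\hat v\phi f=\delta p\,\dot Ue_i+O(|f^\perp|_W).
\]
The normal trace is $O(\e\|\alpha\|+|\out|)=O(\sqrt\e\,\delta)$ in $L^2(\partial\Omega)$. The same holds for $\dot\tau$, with $\phi=v_i(|\bar v|^2-5T)/5$.

Extend $u=r(\dot U,\dot\tau)$ by zero to all $y\in\R$. The surface measure on $y=-\pi$ equals $\e^{-1}\zeta+\partial_y\zeta$, with $\zeta=e^{-Y}1_{Y>0}$, and similarly on the other wall. Consequently $\nabla u=h_1+\e\dv h_2$, with $h_1,h_2$ bounded in $L^2$. Taking Fourier transforms,
\begin{equation}\label{transl}
\|u(\cdot+\mathbf h)-u\|\le c(|\mathbf h|+\e)\qquad(\mathbf h\in\R^2).
\end{equation}
Thus a subsequence of $(\dot U,\dot\tau)$ converges strongly in $L^2$, and the limit belongs to $H_0^1(\Omega)$.

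Next use \eqref{mom} with $\phi=\hat v$. We have
\[
\int\hat v\otimes\hat vf=p\dot p\,I+O(|f^\perp|_W),\qquad\int v_x^2f=p\dot p+O(\delta|Pf|_W+|f^\perp|_W),
\]
and $k\delta^2=O(\e^2)$. Hence $\|\nabla\dot p\|_{H^{-1}}\le c\e\delta$. The constraint $\iint v_y^2f=0$ bounds the mean of $\dot p$ by $c\e\delta$. By Ne\v cas' inequality,
\begin{equation}\label{press}
\|\dot p\|\le c\e\delta .
\end{equation}
So $\|f-\delta M'\|_\nu\le c\e$. By \eqref{transl}, the norm of $u$ on $\{d_\pm<l\}$ is at most $c(l+\e)$. It follows that, for every fixed $\beta>0$,
\begin{equation}\label{layer}
\|e^{-\beta d_\pm/\e}f\|_\nu\le c\e .
\end{equation}
Conservation of mass also gives
\begin{equation}\label{mass}
\int_\Omega r\,\dj\cdot\nabla\varpi=o(1)\|\varpi\|\qquad\text{for all }\varpi\in H^1(\Omega).
\end{equation}

\noindent\textbf{Step 3. An identity for $\dj$.}
Let $L^*\psi=M^{-1}L(M\psi)$. By rotation invariance there is a function $b(\rho,T,|\bar v|)$ such that $L^*(bA)=-A$ for every traceless quadratic form $A$ in $\bar v$. By L4), $bA$ and its derivatives grow more slowly than $e^{\vartheta|v|^2}$, for every $\vartheta>0$.

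Let $\varphi\in H^2(\Omega)$ satisfy $\dv(r\varphi)=0$, with $\varphi_y=0$ on $\partial\Omega$. Then
\[
\D(\varphi\cdot\hat v)=A_\varphi+k\varphi_y(2\delta U\bar v_x+\delta^2U^2),\qquad A_\varphi=\hat v\otimes\hat v:\nabla\varphi+k\varphi_y\bar v_x^2,
\]
and $A_\varphi$ is traceless. Test \eqref{lin} with $\e^{-2}r\psi$, where $\psi=\varphi\cdot\hat v+\e bA_\varphi$. The terms $\e^{-2}\iint rfA_\varphi$ cancel, and
\begin{multline*}
\frac1{\e^2}\int_{\partial\Omega}\int r\,\hat v\cdot\mathbf n\,f\psi=\frac1\e\iint rf\,\D(bA_\varphi)+\frac2\e\iint rbA_\varphi Q(F_1,f)\\
+\lambda\iint r\sigma\varphi_y\Big(\frac{2U\bar v_x}\delta+U^2\Big)f+\int rg_{\dot\theta}\cdot\varphi+\frac1{\e^2}\iint r\psi S .
\end{multline*}
All terms on the right but the first are $O(\|\varphi\|_{H^1})$. For the collision term, recall that $F_1=F_o+\e F_e+\sum\chi B^\pm$. By parity, $F_o$ only meets the odd part of $f$, which is $O(\e)$. The term $F_e$ carries a factor $\e$, and the layers are controlled by \eqref{layer}.

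The first term also involves only the odd part of $f$. Since $\dv\varphi=-k\varphi_y$, we obtain
\begin{equation}\label{master}
\frac1{\e^2}\int_{\partial\Omega}\int r\,\hat v\cdot\mathbf n\,f\psi=\int_\Omega r\mathfrak c\,\dj\cdot\Delta\varphi+\int_\Omega r\,\mathsf T_{ils}\,\partial_i\partial_l\varphi_s+O(\|\varphi\|_{H^1}).
\end{equation}
Here $i,l,s\in\{y,z\}$ are summed, and
\[
\mathfrak c=\frac1p\int bv_y^2v_z^2M\,dv>0,\qquad\mathsf T_{ils}=\frac1\e\int bv_iv_lv_sf^\perp dv,\qquad\|\mathsf T\|\le cE .
\]

\noindent\textbf{Step 4. The wall term.}
On each wall put
\[
\mathsf s(z)=\int v_yv_z\out dv,\qquad\Gamma(z)=\int bv_y^2v_z\out dv .
\]
The part $\alpha M_\pm$ does not contribute to the left side of \eqref{master}, by parity. If $\varphi=0$ on $\partial\Omega$, then $A_\varphi=v_yv_z\partial_y\varphi_z$ there, and the left side is
\[
\mathcal B(\varphi)=\e^{-1}\sum_\pm\pm\int_{y=\pm\pi}r\,\Gamma\,\partial_y\varphi_z\,dz .
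\]
We estimate $\Gamma$ at $y=-\pi$; the other wall is similar. Let $\omega(z)$ be smooth, and write $\|\omega\|_s$ for its $H^s$ norm.

First take $r\varphi=(-\partial_z\Phi,\partial_y\Phi)$ in \eqref{master}, with $\Phi=\chi(d_-)\,d_-\,e^{-d_-\sqrt{1-\partial_z^2}}\omega$. Then $\varphi=(0,\omega)$ on the wall, $\|\varphi\|_{H^2}\le c\|\omega\|_{3/2}$ and $\|\nabla\varphi\|_{L^2(\partial\Omega)}\le c\|\omega\|_1$. We get
\begin{equation}\label{stress}
\Big|\int\mathsf s\,\omega\,dz\Big|\le c\e^2\|\omega\|_{3/2}+c\e^{3/2}\|\omega\|_1 .
\end{equation}

Next let $b_-$ be the function $b$ for $M_-$. Solve \eqref{Milne} with $S=0$, $j_0=0$ and $h=-b_-v_yv_zM_-$, taking the Gaussian exponent in Theorem \ref{milne} close to $1/2$. The solution $B$ is odd in $v_z$, and $Z=c_1v_zM_-$. Put $\Psi(Y,v)=B(Y,v_x,-v_y,v_z)/M_-$. Then $|\Psi|\le ce^{-\beta Y+a|v|^2/8}$, and
\begin{gather*}
(v_y\partial_Y+\gamma\N+L_-^*)\Psi=-\gamma\Psi\,\N\log M_-,\\
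\Psi(0,v)=b_-v_yv_z-c_1v_z\quad\text{for }v_y<0 .
\end{gather*}
Test \eqref{lin} with $r\omega\chi\Psi$. The terms of order $\e^{-1}$ cancel, except for $2\e^{-1}Q(M-M_-,f)$, and $\e^{-1}(M-M_-)=O(1+Y)$. By \eqref{W1} and \eqref{layer}, all interior terms are bounded by
\[
c\e\,\big\|e^{-\beta Y/2}(|\omega|+|\omega'|)\big\|_{L^2(\Omega)}\le c\e^{3/2}\|\omega\|_1 .
\]
On the wall, $\alpha M_-$ does not contribute because $\Psi$ is odd in $v_z$. Replacing $b_-$ by $b$ costs $c\e|\out|\,\|\omega\|_0$. Hence $|\int(\Gamma-c_1\mathsf s)\omega|\le c\e^{3/2}\|\omega\|_1$, and by \eqref{stress},
\begin{equation}\label{Gam}
\e^{-1}\Big|\int\Gamma\omega\,dz\Big|\le c\e^{1/2}\|\omega\|_1+c\e\|\omega\|_{3/2}.
\end{equation}

Thus $\mathcal B(\varphi)\to0$ if $\varphi$ is bounded in $C^3$. The left side of \eqref{Gam} is also at most $c\e^{-1/2}E\|\omega\|_0$. Use \eqref{Gam} for frequencies below $\vartheta/\e$, and this last bound for the others. By the trace theorem, for each fixed $\vartheta\in(0,1)$,
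\begin{equation}\label{wall}
|\mathcal B(\varphi)|\le c\big(\vartheta^{1/2}+\vartheta^{-1/2}E\big)\|\varphi\|_{H^2},
\end{equation}
with $c$ independent of $\vartheta$.

\medskip\noindent\textbf{Step 5. The weak limit vanishes.}
Write $f$ as the variation of $F(X)$ associated with a variation $\dot X$. This changes the previous $\dot U,\dot\tau$ only by a factor $1+O(\e^2)$, and
\[
f^\perp_{\rm odd}=\e\delta\big(\dot G_o+j\cdot\hat vM'/p\big).
\]
By the normalization and \eqref{press}, the quantities $\dot U,\dot\tau,\dj,\dot\theta,\dot G_o$ and $\mu\dot F_e$ are bounded in the relevant $L^2$ norms. Pass to weak limits, keeping the same names.

On compact subsets of $\Omega$ the layers are exponentially small. There \eqref{lin} is the linearization of \eqref{Ha}--\eqref{Hd} at $X$, up to $o(1)$. In the terms in braces, $\dot F_e$ has a factor $\e\mu$ or $\e^2$, so these terms tend to zero in distributions. We can therefore pass to the limit in the linearized \eqref{Ha} and \eqref{Hc}. Testing the linearized \eqref{Hb} with the functions $bA$ shows that the second moments of $\dot G_e$ converge in distributions. These are the only moments entering \eqref{Hd}, so we can pass to the limit there too.

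By Lemma \ref{fluid}, the limit solves in distributions the linearized forced limiting system at a solution from (H). It belongs to the class and satisfies the constraints. It remains to check that $\dj\in H_0^1$.

Since $(\dot U,\dot\tau)\in H_0^1$ and $\dj\in L^2$, the equations for $\dot U$ and $\dot\tau$ give $(\dot U,\dot\tau)\in H^2$. By the linearized \eqref{Ha}, the limit of $\mathsf T$ is then in $H^1(\Omega)$. On the walls $\dot U,\dot\tau$ and their $z$-derivatives vanish. So $M'=0$ and $\dot G_o$ is even in $v_z$ there, whence $\mathsf T_{yyz}=0$ on $\partial\Omega$.

Let $\varphi$ be smooth and solenoidal, with $\varphi=0$ on $\partial\Omega$. Use \eqref{master} for $\varphi/r$, pass to the limit with the help of \eqref{Gam}, and integrate the term with $\mathsf T$ by parts. Its boundary term is a multiple of $\mathsf T_{yyz}\partial_y\varphi_z=0$. We obtain
\[
\Big|\int\mathfrak c\,\dj\cdot\Delta\varphi\Big|\le c\|\varphi\|_{H^1}.
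\]
By \eqref{mass}, also $|\int\mathfrak c\,\dj\cdot\nabla\varpi|\le c\|\varpi\|$ for $\varpi\in H^1$. For $h\in C^\infty(\overline\Omega)$, solve
\begin{equation}\label{stokes}
\Delta\varphi+\nabla\varpi=h,\qquad\dv\varphi=0,\qquad\varphi|_{\partial\Omega}=0,\qquad\int\varpi=0 .
\end{equation}
Since $\|\varphi\|_{H^1}+\|\varpi\|\le c\|h\|_{H^{-1}}$, we find $|\int\mathfrak c\,\dj\cdot h|\le c\|h\|_{H^{-1}}$. Hence $\dj\in H_0^1$. By elliptic regularity the limit is smooth, and by (H) it is zero.

\medskip\noindent\textbf{Step 6. Conclusion.}
We return to the sequence. We now know that $\dot\theta\to0$, that $(\dot U,\dot\tau)\to0$ strongly in $L^2$, and that $\dj\to0$ weakly. By \eqref{press},
\[
\delta^{-1}\|Pf\|_W\le c\|(\dot U,\dot\tau)\|+c\e+c\mu\to0 .
\]
So $E/\delta\to0$ by \eqref{energy}.

Solve \eqref{stokes} with $h=\dj/\mathfrak c$. Then $(\varphi,\varpi)$ is bounded in $H^2\times H^1$ and, by compactness, tends to zero in $H^1\times L^2$. By \eqref{mass},
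\[
\int r\mathfrak c\,\dj\cdot\Delta(\varphi/r)=\|\dj\|^2+o(1).
\]
Now \eqref{master} and \eqref{wall}, applied to $\varphi/r$, give $\limsup\|\dj\|^2\le c\vartheta^{1/2}$ for every $\vartheta$. Thus $\|\dj\|\to0$, which contradicts the normalization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $\mathcal T\Phi+\mathcal Jh$ solve $\e\D f+\nu f=\Phi$ with incoming data $h$. Then $\|\mathcal T\Phi\|_a\le c\|\vv^{-1}\Phi\|_a$. Let $\mathfrak f(f)$ be the outgoing flux of $f$, divided by the incoming flux of $M_\pm$.

For $|v|\le R$ and $|v_y|\ge1/R$, the backward flight time from a wall is bounded below independently of $\e$. Hence the operator $\mathcal R\alpha=\mathfrak f(\mathcal J(\alpha M_\pm))$ has norm $o(1)$ on $L^\infty(\partial\Omega)$. The solution operator with the boundary condition \eqref{BC} is therefore
\[
\mathcal U\Phi=\mathcal T\Phi+\mathcal J\big(M_\pm(1-\mathcal R)^{-1}\mathfrak f(\mathcal T\Phi)\big).
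\]
With $\tilde K=K+2\e Q(F_1,\cdot)$, equation \eqref{lin} reads $f=\mathcal U\tilde Kf+\e\,\mathcal U\tilde S$, where $\tilde S$ collects its last three terms.

Consider $K\mathcal TK$ and $\mathfrak f\,\mathcal TK$. By L2), up to an error of arbitrarily small norm, we may restrict all velocities to a ball of radius $R$, replace $K$ by a bounded kernel, and restrict the backward time to $\e/R\le t\le\e R$. For small $\e$, the map from $\hat v$ to the position at time $-t$ has Jacobian comparable to $t^2$ and is injective. After this change of variables, the Cauchy--Schwarz inequality bounds what remains by $c\e^{-1}\|f\|_{L^2(\Omega\times\{|v|\le R\})}$. Using L3) for the term with $F_1$, we conclude that
\[
(\mathcal U\tilde K)^2=A_1+A_2,\qquad\|A_1f\|_a\le\tfrac12\|f\|_a,\qquad\|A_2f\|_a\le c\e^{-1}\|f\|_{L^2(\Omega\times\{|v|\le R\})}.
\]
Thus $\|f\|_a\le c\e^{-1}\|f\|_W+c\e\|\vv^{-1}\tilde S\|_a$. With Lemma \ref{L2}, this gives the stated estimate and uniqueness.

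The operator $A_2$ factors through $L^2$, so it is weakly compact. The product of two weakly compact operators on $L^\infty$ is compact, by the Dunford--Pettis property. Hence $1-t^2(\mathcal U\tilde K)^2$ is Fredholm for $0\le t\le1$, and so is $1-t\,\mathcal U\tilde K$. These operators commute with the projection onto the class, so $1-\mathcal U\tilde K$ has index zero on it. Adding $n+1$ unknowns and $n+1$ constraints keeps the index zero. Existence follows from uniqueness.
\end{proof}

\begin{theorem}\label{family}
Assume {\rm(H)} and \eqref{range}, with $\mu_0$ small. There is a solution $(F,\theta^\e)$ of \eqref{BEf}, \eqref{BC}, \eqref{norm} in the class, continuous in $(\xi,p)\in\Xi$. It satisfies \eqref{est} and $|\theta^\e-\theta_\delta|\le c(\e+\mu^2)$. If $\theta^\e=0$, then $F\ge0$.
\end{theorem}

\begin{proof}
Add to $F_a$ the solution of $\e\D f_0+\nu f_0=0$ that cancels its defect in \eqref{BC}; it exists because $1-\mathcal R$ is invertible. Multiply the sum by a constant to restore \eqref{norm}. The result $\tilde F_a$ satisfies $\|\tilde F_a-F_a\|_a\le c\e^{12}$, and its residual $\mathcal A$ in \eqref{BEf} satisfies $\|\vv^{-1}\mathcal A\|_a\le c\e^{11}$.

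We set $F=\tilde F_a+f$ and $\theta^\e=\theta+\dot\theta$, and solve \eqref{lin} with
\[
S=\e^{-1}Q\big(f+2(\tilde F_a-F_a),f\big)-\mathcal A .
\]
By Theorem \ref{linear} and L3), this defines a contraction on $\{\|f\|_a\le2\e^6\}$. The fixed point satisfies $\|f\|_a+|\dot\theta|\le c\e^7$ and depends continuously on $(\xi,p)$. Integrating the equation for $F$ gives $\dot\theta_0=0$. The estimates follow from Lemma \ref{fluid} and Theorem \ref{approx}.

Let $\theta^\e=0$, and let $F^\pm$ be the positive and negative parts of $F$. Since $\|F-M\|_a\le c\e$, the incoming data are positive and the collision frequency of $F$ is at least $c_0\vv$. Also $F^-$ is supported in $|v|\ge R_\e$, where $R_\e\to\infty$ as $\e\to0$. By L2) and L3),
\[
Q^+(F,F)\ge-2Q^+(F^+,F^-)\ge-c(1+\e\vv)e^{-a|v|^2}\|F^-\|_a .
\]
Integrating along characteristics, on which $|v|$ is constant, gives $\|F^-\|_a\le c(R_\e^{-1}+\e)\|F^-\|_a$. So $F^-=0$.
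\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{family} with $n=0$. If $F'$ is a solution in the class with $\|F'-F\|_a\le\e^6$, then $F'-\tilde F_a$ is a fixed point of the same contraction in the same ball. Hence $F'=F$.
\end{proof}

\section{Laminar and non-laminar solutions}

\subsection{The laminar solution}
For a solution of \eqref{G} independent of $z$, the first equation gives $w_y=0$. The $z$-component of the momentum equation then gives $w_z=0$, because $q$ is periodic. Introduce $t\in[0,1]$ with $dt$ proportional to $dy/\sqrt T$. The remaining equations become $U_{tt}=0$ and $\kappa_0\tau_{tt}+\delta\eta_0U_t^2=0$. Hence
\begin{equation}\label{lam}
U=U_-+(U_+-U_-)t,\qquad\tau=\frac{\delta\eta_0}{2\kappa_0}(U_+-U_-)^2t(1-t),\qquad y+\pi=2\pi\frac{\int_0^t\sqrt T}{\int_0^1\sqrt T}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{laminar}]
By Theorem \ref{main} and the compactness of $[0,\delta_1]$, it suffices to show that \eqref{lam} is nondegenerate among functions independent of $z$. As above, $\dot w=0$. With $\phi=\delta\dot\tau/(2T)$, the other linearized equations are
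\[
(\dot U_t+\phi U_t)_t=0,\qquad\kappa_0(\dot\tau_t+\phi\tau_t)_t+\delta\eta_0(2U_t\dot U_t+\phi U_t^2)=0 .
\]
Let $\bar\phi=\int_0^1\phi\,dt$ and $\zeta=\int_0^t(\phi-\bar\phi)$, so that $\zeta(0)=\zeta(1)=0$. The first equation gives $(\dot U+\zeta U_t)_{tt}=0$, so $\dot U=-\zeta U_t$. The second then gives $(\dot\tau+\zeta\tau_t)_{tt}=0$, so $\dot\tau=-\zeta\tau_t$. By the definition of $\phi$, it follows that $(\sqrt T\zeta)_t=-\bar\phi\sqrt T$. The boundary values of $\zeta$ force $\bar\phi=0$ and $\zeta=0$.
\end{proof}

In the rest of the section $U_+\ne U_-$, and we use the class invariant under reflection in $z$. In this class, a solution of \eqref{G} with $(U,\tau)$ independent of $z$ has $w=0$. Indeed, averaging the equation for $U$ in $z$ shows that $\eta U_y$ is a nonzero constant, so $w_y=0$. Then $w_z$ is independent of $z$ and odd in $z$, so it vanishes.

It therefore suffices to find zeros of $\theta^\e$ in a compact set $\Xi$ on which $\xi\ne0$. By Theorem \ref{family}, limits of such solutions solve the unforced system \eqref{G} and have $w\ne0$, so the family is non-laminar.

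\subsection{Small Mach number}

\begin{proof}[Proof of Theorem \ref{vortex}(i)]
For $\delta=0$ and $p=1$ we have $\rho=1$ and $\tau=0$. Given $w$ in the space $\mathbb V$ of solenoidal $H_0^1$ fields in the class, the equation for $U$ has a unique solution $U[w]$, and $U_+\le U[w]\le U_-$. Let $A$ be the Stokes operator and $\mathbb P$ the Leray projection. System \eqref{G} becomes
\[
w=\mathcal K(w):=(\eta_0A)^{-1}\mathbb P\big(\lambda U[w]^2e_y-w\cdot\nabla w\big).
\]
The map $\mathcal K$ is smooth and $\mathcal K(0)=0$. On bounded sets of $\mathbb V$, both $\mathcal K$ and its derivative are bounded as maps into $W^{2,3/2}$, which is compactly embedded in $H^1$. Testing with $w$ shows that all solutions of $w=s\mathcal K(w)$, $0\le s\le1$, lie in some ball $\|w\|_{\mathbb V}<R$.

\emph{The index of the laminar solution.} Let $\bar U=U[0]$ be the linear profile. On the mode $w_y=\psi(y)\cos mz$, the derivative $\mathcal K'(0)$ acts as $\lambda\mathsf K_m$, where
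\[
\mathsf K_m=2m^2\eta_0^{-2}\,\mathsf G_4\,(-\bar U\bar U')\,\mathsf G_2 .
\]
Here $\mathsf G_2$ inverts $m^2-\partial_y^2$ with Dirichlet conditions, and $\mathsf G_4$ inverts $(m^2-\partial_y^2)^2$ with $\psi=\psi'=0$ at $\pm\pi$. Both have positive kernels, because the operators are disconjugate \cite[Chapter 3]{Co}; see also \cite{Yu}. Moreover $-\bar U\bar U'>0$ in $(-\pi,\pi)$.

By Jentzsch's theorem, the spectral radius $\varrho(m)$ of $\mathsf K_m$ is a positive, algebraically simple and strictly dominant eigenvalue. It is analytic in $m$, and it tends to zero as $m\to0$ and as $m\to\infty$. Thus $\lambda_c=1/\max\varrho$.

For $\lambda>\lambda_c$, the set $\{\lambda\varrho=1\}$ is finite. Let $m_*=\sup\{m:\lambda\varrho(m)>1\}$, and take a generic $m$ slightly smaller than $m_*$. Then $\lambda\varrho(m)>1$, the other eigenvalues of $\lambda\mathsf K_m$ have modulus less than $1$, and $\lambda\varrho(lm)<1$ for all integers $l\ge2$. For the period $2\pi/m$, the zero $w=0$ of $1-\mathcal K$ is therefore nondegenerate, with Leray--Schauder index $-1$.

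\emph{Reduction.} Let $g_1,\dots,g_n$ be the first eigenfunctions of $A$, orthonormal in $L^2$. Let $\Pi$ be the projection onto their span, which we identify with $\R^n$. For large $n$, the map $(1-\Pi)\mathcal K$ has $C^1$ norm less than $1/2$ on the ball of radius $R+1$.

So for $\|\xi\|_{\mathbb V}\le R$ and $0\le s\le1$ there is a unique $w=\xi+w^\perp$ with $\Pi w^\perp=0$, $\|w^\perp\|_{\mathbb V}\le1$ and $w^\perp=s(1-\Pi)\mathcal K(w)$. Put $\Theta_s(\xi)=\xi-s\Pi\mathcal K(w)$. For $s=1$, this $w$ solves the forced limiting system with $\theta_*=\eta_0A\Theta_1(\xi)$. Hypothesis (H) holds by the contraction property and elliptic regularity.

By the a priori bound, $\Theta_s$ does not vanish on $\|\xi\|_{\mathbb V}=R$. Since $\Theta_0$ is the identity, $\theta_*$ has degree $1$ on the ball. Its derivative at $0$ is $\eta_0A$ times a Schur complement of $1-\mathcal K'(0)$, whose complementary block is the identity minus a contraction. So $0$ is a nondegenerate zero of index $-1$.

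Hence $\theta_*$ has degree $2$ on an annulus $\{r_0\le\|\xi\|_{\mathbb V}\le R\}$. For small $\mu_0$, the map $\theta^\e$ of Theorem \ref{family} is continuous and uniformly close to $\theta_*$. It therefore has a zero in the annulus.
\end{proof}

\subsection{Arbitrary Mach number}
We linearize \eqref{G} at the laminar solution \eqref{lam} for $\delta=\delta_*$, on the mode $m=1/h$ with $h$ small. Write
\[
\dj=(\psi\cos mz,\,-h\psi'\sin mz),\qquad(\dot U,\dot\tau)=h^2(u_1,u_2)\cos mz .
\]
Let $H=1-h^2\partial_y^2$, with Dirichlet conditions when it is inverted. We give $H_0^2(-\pi,\pi)$ the inner product $\int H\psi\,H\phi$. Its norm controls $\|\psi\|+h\|\psi'\|+h^2\|\psi''\|$.

\begin{lemma}\label{highfreq}
Let $-U_-\le U_+<U_-$. For small $h$, the linearized problem on this mode is equivalent to $\psi=\lambda p^2h^4\mathsf A_h\psi$, where $\mathsf A_h$ is compact on $H_0^2$ and continuous in $h$. There is $\mathcal V_0>0$ such that $\mathsf A_h$ has an algebraically simple real eigenvalue $\Lambda(h)\to\mathcal V_0$, and its spectrum lies in $\{\operatorname{Re}\zeta\le\mathcal V_0+ch\}$.
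\end{lemma}

\begin{proof}
The equations for $\dot U$ and $\dot\tau$ are $\eta Hu_1=-U'\psi$ and $\kappa Hu_2=-\frac52\tau'\psi$, up to $O(h)$ times linear terms in $u_i$ and $hu_i'$. They are uniquely solvable, and
\[
u_1=-\frac{U'}\eta H^{-1}\psi+O(h)\|\psi\|,\qquad u_2=-\frac{5\tau'}{2\kappa}H^{-1}\psi+O(h)\|\psi\|\qquad\text{in }L^2 .
\]
In the momentum equation we have $\dot w=T\dj/p$. Test it with the solenoidal field built in the same way from $\phi/(\eta T)$, $\phi\in H_0^2$, and multiply by $ph^2$. Up to a common factor from the integration in $z$, the three contributions are as follows.
\begin{itemize}
\item The viscous term gives $\int H\psi\,H\phi+O(h)\|H\psi\|\|H\phi\|$.
\item The terms with $\sigma_i$ give $O(h^2)\|H\psi\|\|H\phi\|$.
\item The centrifugal term gives $\lambda p^2h^4\big(\int\mathcal V(H^{-1}\psi)\phi+O(h)\|\psi\|\|\phi\|\big)$.
\end{itemize}
The first two do not depend on $p$, and
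\[
\mathcal V=\frac1{\eta T}\Big(-\frac{2UU'}{\eta T}+\frac{5U^2T'}{2\kappa T^2}\Big)=c_2T^{-7/2}\Big(2(U_--U_+)U+\frac{5\eta_0}{2\kappa_0}\frac{U^2T_t}T\Big),\qquad c_2>0 .
\]
The commutator of $\mathcal V$ and $H^{-1}$ is $O(h)$. Thus $\mathsf A_h=\mathsf S_h+O(h)$, where $\mathsf S_h$ is the self-adjoint operator on $H_0^2$ with quadratic form $\int\mathcal V\psi H^{-1}\psi$.

By \eqref{lam}, $|U|\le U_-$, $T\ge1$ and $T_t\le T_t(0)$, with $T_t(0)\ge0$. Hence $\mathcal V_0=\mathcal V(-\pi)$ is positive, and $\mathcal W=1-\mathcal V/\mathcal V_0\ge c_0(y+\pi)$.

Put $\psi=H\phi$, with $\phi(\pm\pi)=0$. The Rayleigh quotient $\mathcal Q$ of $\mathsf S_h/\mathcal V_0$ satisfies
\[
1-\mathcal Q=\frac{\|H^2\phi\|^2-\int\phi H\phi+\int\mathcal W(\phi^2+h^2\phi'^2)}{\|H^2\phi\|^2}+O(h^2).
\]
For $x\ge1$ we have $x^4-x\ge3(x-1)$ and $x^4-1\le\frac43(x^4-x)$. Applying these inequalities to $H$ gives
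\[
1-\mathcal Q\ge\frac{\mathcal E}{1+\frac43\mathcal E}-ch^2,\qquad\mathcal E=\frac{\int(3h^2\phi'^2+\mathcal W\phi^2)}{\int\phi^2}.
\]
Rescale $y+\pi$ by $h^{2/3}$. The $i$-th Dirichlet eigenvalue of $-3h^2\partial_y^2+\mathcal W$ is $(\ell_i+o(1))h^{2/3}$, where $\ell_1<\ell_2<\dots$ are the Dirichlet eigenvalues of the Airy operator $-3\partial_s^2+\mathcal W'(-\pi)s$ on $s>0$. By the min-max principle, the eigenvalues $\Lambda_1\ge\Lambda_2\ge\dots$ of $\mathsf S_h$ satisfy
\[
1-\Lambda_i/\mathcal V_0\ge(\ell_i-o(1))h^{2/3}.
\]
For $i=1$, the reverse inequality follows from the test functions $\phi=\phi_0(h^{-2/3}(y+\pi))$ with $\phi_0\in C_c^\infty(0,\infty)$. For these, $H^4-H=-3h^2\partial_y^2+O(h^{4/3})$.

So $\Lambda_1-\Lambda_2\ge c_0h^{2/3}$, which is much larger than $h$. The real operator $\mathsf A_h=\mathsf S_h+O(h)$ therefore has exactly one eigenvalue, counted with multiplicity, within $ch$ of $\Lambda_1$. Its whole spectrum lies within $ch$ of that of $\mathsf S_h$.
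\end{proof}

\begin{proof}[Proof of Theorem \ref{vortex}(ii)]
The function $h^{-4}/\Lambda(h)$ is continuous and tends to infinity as $h\to0$. So every large $\lambda$ satisfies $\lambda h^4\Lambda(h)=1$ for some small $h$. Take $m=1/h$.

For $p=1$, the kernel of the linearized problem in the class is one-dimensional. Indeed, the modes $lm$ with $l\ge2$ do not contribute, because $l^4\Lambda(h)$ is not in the spectrum of $\mathsf A_{h/l}$. The mode $0$ does not contribute, by the proof of Theorem \ref{laminar}.

Take $n=1$. Choose a smooth field $g_1$ of mode $m$ such that $\int g_1\cdot\dj\ne0$ on the kernel, and such that the force $g_1$ is not in the range of the linearized operator. Each condition only requires a nonzero linear functional not to vanish at $g_1$, so both can be met. The laminar solution is then a nondegenerate solution of the forced limiting system, for $(\xi,p)=(0,1)$. By the implicit function theorem, (H) holds near $(0,1)$, with a smooth function $\theta_*(\xi,p)$ such that $\theta_*(0,p)=0$.

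Differentiating in $\xi$ at $\xi=0$ gives
\[
\psi-\lambda p^2h^4\mathsf A_h\psi=p\,\partial_\xi\theta_*(0,p)\,\tilde g,
\]
where $\tilde g\in H_0^2$ represents the force $g_1$. Let $\ell$ be a left eigenvector of $\mathsf A_h$ for $\Lambda(h)$. Then
\[
(1-p^2)\,\ell(\psi)=p\,\partial_\xi\theta_*(0,p)\,\ell(\tilde g).
\]
We have $\ell(\tilde g)\ne0$ by the choice of $g_1$. Also $\ell(\psi)\ne0$ for $p$ near $1$, by algebraic simplicity. Thus $\partial_\xi\theta_*(0,p)$ changes sign at $p=1$.

Choose $p_1<1<p_2$ in $I$, close to $1$, and then a small $\xi\ne0$ such that $\theta_*(\xi,p_1)\theta_*(\xi,p_2)<0$. Apply Theorem \ref{family} with $\Xi=\{\xi\}\times[p_1,p_2]$. For small $\mu_0$, the continuous function $\theta^\e(\xi,\cdot)$ changes sign on $[p_1,p_2]$, so it has a zero there.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AEMN} L. Arkeryd, R. Esposito, R. Marra and A. Nouri, \emph{Ghost effect by curvature in planar Couette flow}, Kinet. Relat. Models 4 (2011), 109--138; revised version, arXiv:1205.5378.
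\bibitem{AEMN2} L. Arkeryd, R. Esposito, R. Marra and A. Nouri, \emph{Stability for Rayleigh--B\'enard convective solutions of the Boltzmann equation}, Arch. Ration. Mech. Anal. 198 (2010), 125--187.
\bibitem{AN} L. Arkeryd and A. Nouri, \emph{On a Taylor--Couette type bifurcation for the stationary nonlinear Boltzmann equation}, J. Stat. Phys. 124 (2006), 401--443.
\bibitem{BCN} C. Bardos, R. Caflisch and B. Nicolaenko, \emph{The Milne and Kramers problems for the Boltzmann equation of a hard sphere gas}, Comm. Pure Appl. Math. 39 (1986), 323--352.
\bibitem{BGIY} D. Bian, E. Grenier, G. Iooss and Z. Yang, \emph{Couette Taylor instabilities in the small-gap regime}, arXiv:2601.14806.
\bibitem{CEM} C. Cercignani, R. Esposito and R. Marra, \emph{The Milne problem with a force term}, Transport Theory Statist. Phys. 27 (1998), 1--33.
\bibitem{Co} W. A. Coppel, \emph{Disconjugacy}, Lecture Notes in Math. 220, Springer, 1971.
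\bibitem{DWW} R. Duan, W. Wang and Y. Wang, \emph{The Boltzmann equation for 2D Taylor--Couette flow}, arXiv:2512.20036.
\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim and R. Marra, \emph{Non-isothermal boundary in the Boltzmann theory and Fourier law}, Comm. Math. Phys. 323 (2013), 177--239.
\bibitem{EGMW} R. Esposito, Y. Guo, R. Marra and L. Wu, \emph{Ghost effect from Boltzmann theory}, arXiv:2301.09427.
\bibitem{ELM} R. Esposito, J. L. Lebowitz and R. Marra, \emph{Hydrodynamic limit of the stationary Boltzmann equation in a slab}, Comm. Math. Phys. 160 (1994), 49--80; \emph{The Navier--Stokes limit of stationary solutions of the nonlinear Boltzmann equation}, J. Stat. Phys. 78 (1995), 389--412.
\bibitem{GP} F. Golse and F. Poupaud, \emph{Stationary solutions of the linearized Boltzmann equation in a half-space}, Math. Methods Appl. Sci. 11 (1989), 483--502.
\bibitem{Gr} H. Grad, \emph{Asymptotic theory of the Boltzmann equation II}, in Rarefied Gas Dynamics, Vol. I, Academic Press, 1963, 26--59.
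\bibitem{Guo} Y. Guo, \emph{Decay and continuity of the Boltzmann equation in bounded domains}, Arch. Ration. Mech. Anal. 197 (2010), 713--809.
\bibitem{So} Y. Sone, \emph{Molecular Gas Dynamics}, Birkh\"auser, 2007.
\bibitem{SD} Y. Sone and T. Doi, \emph{Ghost effect of infinitesimal curvature in the plane Couette flow of a gas in the continuum limit}, Phys. Fluids 16 (2004), 952--971.
\bibitem{Ve} W. Velte, \emph{Stabilit\"at und Verzweigung station\"arer L\"osungen der Navier--Stokesschen Gleichungen beim Taylorproblem}, Arch. Ration. Mech. Anal. 22 (1966), 1--14.
\bibitem{Wu} L. Wu, \emph{Hydrodynamic limit with geometric correction of stationary Boltzmann equation}, J. Differential Equations 260 (2016), 7152--7249.
\bibitem{Yu} V. I. Yudovich, \emph{Secondary flows and fluid instability between rotating cylinders}, J. Appl. Math. Mech. 30 (1966), 822--833.
\end{thebibliography}

\end{document}
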